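# Prescribed curvature along a distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let the tangent bundle of a manifold of dimension at least three be split into two distributions. We show that every smooth function is the mixed scalar curvature of a metric which makes them orthogonal. This answers a question of Rovenski. On a distribution of codimension at least two, either the partial Ricci curvature or the restriction of the Ricci tensor can be prescribed arbitrarily. The solutions are smooth and exact, they exist in every signature compatible with the splitting, and they are $C^0$-dense. They come from an existence theorem for quasilinear systems which needs no inverse of the linearized operator.

**Table of contents**

0. Introduction
1. The general setup
2. Oscillations, smoothing, and exact solutions
3. Some waves in the space of adapted metrics
4. Prescribing the curvature

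## 0. Introduction

Let $M$ be a smooth manifold, compact or not, with a splitting $TM=V\oplus H$. A metric for which $V$ and $H$ are orthogonal has a *mixed scalar curvature*, the sum of the sectional curvatures of the planes spanned by one vector from an orthonormal basis of $V$ and one from an orthonormal basis of $H$. It is the trace of a symmetric form on $V$, the *partial Ricci curvature*. Problem $(P_2)$ of [Rovenski, 2010] asks which functions are mixed scalar curvatures. This is the analogue for distributions of the problem of [Kazdan, Warner, 1975]. Problem $(P_1)$ of the same paper asks for metrics with prescribed partial Ricci curvatures on $V$ and on $H$.

Solutions for special right hand sides on locally conformally flat manifolds are given in [Rovenski, 2010]. For certain fibrations with minimal or totally geodesic fibers, metrics of fiberwise constant mixed scalar curvature are found in [Rovenski, Zelenko, 2014]; connections with torsion are treated in [Rovenski, Zelenko, 2016]. We know of no earlier existence result for an arbitrary function and an arbitrary splitting. For the full Ricci tensor, local existence holds for nondegenerate data by [DeTurck, 1981], and there are global obstructions, see [DeTurck, Koiso, 1984].

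In section 1 we attach a quadratic map to a quasilinear operator of second order. It describes the average effect of a rapid oscillation in the kernel of the symbol. In section 2 we prove that the equation has smooth solutions as soon as the values of this map, at covectors where the symbol is onto, positively span the target.

Adding oscillations and iterating with smoothing go back to [Nash, 1954] and [Nash, 1956]. Absorbing errors into the amplitudes goes back to [Källén, 1978], and oscillating metrics to [Choquet-Bruhat, 1969]. A related smooth correction scheme is used for isometric immersions of surfaces in [OpenAI, 2026]. The work closest to ours concerns the ordinary scalar curvature, which can be lowered by $C^0$-small deformations: approximately by [Lohkamp, 1999], and exactly by [Wan, 2026] and [Touati, Wan, 2026]. The last paper builds an oscillating expansion of arbitrary order and removes the remaining error by the elliptic method of [Corvino, 2000]. For our tensor equations the symbol is not onto at all covectors, so that method does not apply. We remove the error by further oscillations.

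In section 3 we compute the quadratic map for the partial Ricci curvature and for the Ricci tensor restricted to $V$. On the waves that we use, it is given in both cases by the form $(\operatorname{tr}B)^2-\operatorname{tr}(B^2)$ on variations $B$ of the metric of $H$. This form takes both signs when $H$ has rank at least two. For the full Ricci tensor the corresponding effect vanishes, as observed in [Touati, Wan, 2026, Remark 1.3].

Section 4 contains the results. If $H$ has rank at least two, then every symmetric tensor on $V$ is a partial Ricci curvature, and it is also the restriction of a Ricci tensor (4.1). It follows that in dimension at least three every smooth function is a mixed scalar curvature, for every splitting (4.2). This solves $(P_2)$ in the smooth category in these dimensions. In $(P_1)$ we prescribe one of the two tensors, not both at once.

## 1. The general setup

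**1.1. Adapted metrics.** Manifolds are second countable and without boundary, and all data are smooth. Let $TM=V\oplus H$, with ranks $p,q\ge1$ and $n=p+q$. No integrability is assumed. A pseudo Riemannian metric $g$ is *adapted* if $g(V,H)=0$. Its restrictions $g_V$ and $g_H$ are then nondegenerate. Adapted Riemannian metrics always exist.

For $X,X'\in V$ and a local orthonormal frame $(e_a)$ of $H$, with $\varepsilon_a=g(e_a,e_a)$, we put
$$r(g)(X,X')=\sum_a\varepsilon_a\,g(R(e_a,X)X',e_a),\qquad S_{\rm mix}(g)=\operatorname{tr}_{g_V}r(g).$$
The sign of $R$ is such that these are positive on the round sphere. The function $S_{\rm mix}$ does not change when $V$ and $H$ are exchanged. We write $\operatorname{Ric}_V(g)$ for the restriction of the Ricci tensor to $V\times V$. Both $r(g)$ and $\operatorname{Ric}_V(g)$ are sections of $S^2V^*$.

A *$C^0$-neighborhood* of a section of a bundle is the set of sections with image in a given open neighborhood of its image.

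**1.2. The operators.** Let $E,E'$ be vector bundles over $M$, of ranks $m,m'$. An operator $F:C^\infty(E)\to C^\infty(E')$ is *of curvature type* if in charts and local trivializations it has the form
$$F(u)=a^{ij}(x,u)\,\partial_i\partial_ju+b^{ij}(x,u)(\partial_iu,\partial_ju)+c^i(x,u)\,\partial_iu+d(x,u).\tag{1}$$
Repeated indices are summed. The coefficients are smooth in $(x,u)$, the $a^{ij}$ and $c^i$ are linear maps, and the $b^{ij}$ are bilinear maps. For $z=(x,u)$, $\xi\in\mathbb R^n$, and $v\in\mathbb R^m$ we put
$$\sigma_z(\xi)=\xi_i\xi_j\,a^{ij}(z),\qquad
Q_z(\xi,v)=\xi_i\xi_j\Big(b^{ij}(z)(v,v)-\big(\partial_ua^{ij}(z)\cdot v\big)v\Big).\tag{2}$$

A pair $(\xi,v)$ is a *wave at $z$* if $\sigma_z(\xi):\mathbb R^m\to\mathbb R^{m'}$ is onto and $\sigma_z(\xi)v=0$. We call $F$ *flexible at $x$* if, in some chart and trivializations, every vector of $\mathbb R^{m'}$ is a finite sum of values $Q_{(x,0)}(\xi,v)$ on waves at $(x,0)$.

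**1.3. Lemma.** *Let $F$ be flexible at $x_0$. Then there are a relatively compact open neighborhood $U$ of $x_0$ in the chart, a number $\delta>0$, covectors $\xi_1,\dots,\xi_J$, and smooth maps*
$$v_j(z)\in\mathbb R^m,\qquad \omega_j(z)>0,\qquad \ell_j(z)\in(\mathbb R^{m'})^*,$$
*defined near $Z=\bar U\times\{|u|\le\delta\}$, with the following properties. Each $(\xi_j,v_j(z))$ is a wave at $z$, and the vectors $Q_j(z)=Q_z(\xi_j,v_j(z))$ satisfy*
$$\sum_j\omega_jQ_j=0,\qquad \sum_j\ell_j(f)\,Q_j=f\quad\text{for all }f\in\mathbb R^{m'}.\tag{3}$$

*Proof.* Write the standard basis vectors and their negatives as sums of values of $Q$ at $z_0=(x_0,0)$. Let $(\xi_j,v_j^0)$ be the list of all waves used, with repetitions. Their values span $\mathbb R^{m'}$ and have sum zero.

A surjective matrix $\sigma$ has the right inverse $\sigma^\dagger=\sigma^t(\sigma\sigma^t)^{-1}$, which depends smoothly on $\sigma$. Near $z_0$ put $v_j(z)=v_j^0-\sigma_z(\xi_j)^\dagger\sigma_z(\xi_j)v^0_j$. The $Q_j(z)$ still span, so a smooth right inverse $(\ell_j)$ exists. The functions $\omega_j=1-\ell_j(\sum_iQ_i)$ satisfy (3). They equal $1$ at $z_0$, so they are positive nearby. $\square$

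We call such a $U$ a *good chart of radius $\delta$*. Open subsets of good charts are good.

**1.4. Lemma.** *Let $U$ be a good chart and $N\ge 1$ an integer. The waves in 1.3 can be rescaled, without changing $Q_j,\omega_j,\ell_j$, so that $\sigma_z(\sum_jk_j\xi_j)$ is onto for all $z\in Z$ and all $k\in\mathbb Z^J$ with $0<\sum_j|k_j|\le N+1$.*

*Proof.* Replace $(\xi_j,v_j)$ by $(R^j\xi_j,R^{-j}v_j)$. This does not change $Q_j$. If $i$ is the largest index with $k_i\ne0$, then $(k_iR^i)^{-1}\sum_jk_jR^j\xi_j\to\xi_i$ as $R\to\infty$. Surjectivity is an open condition, $Z$ is compact, and only finitely many $k$ occur. So every large $R$ will do. $\square$

**1.5. Norms.** For functions on a chart and $\mu\ge1$ we use
$$\|f\|_{k,\mu}=\max_{|\alpha|\le k}\ \mu^{-|\alpha|}\sup|\partial^\alpha f|,\qquad \|f\|_k=\|f\|_{k,1}.$$
Two standard estimates will be needed for compactly supported functions on $\mathbb R^n$. The first is the interpolation inequality
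$$\|f\|_{k,\mu}\le C_k\,\|f\|_0^{1/2}\,\|f\|_{2k,\mu}^{1/2}.\tag{4}$$
For the second, fix an integer $K$ and a smooth kernel $\varphi$ supported in the unit ball, with integral $1$ and with vanishing moments of orders $1,\dots,K-1$. Then $\bar f=\mu^n\varphi(\mu\,\cdot)*f$ satisfies
$$\|\bar f\|_{k,\mu}\le C_k\|f\|_0\ \ \text{for all }k,\qquad
\|\bar f-f\|_k\le C\mu^{k-K}\|f\|_K\ \ \text{for }k\le K.\tag{5}$$
The constants do not depend on $f$ or $\mu$.

## 2. Oscillations, smoothing, and exact solutions

In this section $F$ is of curvature type. We first add a given term to $F(u)$, up to an error of arbitrarily high order.

**2.1. Proposition.** *Let $U$ be a good chart of radius $\delta$, let $N\ge1$ be an integer, and let $(A_k)_{k\ge0}$ be positive numbers. Then there are constants $(B_k)_{k\ge0}$ with the following property.*

*Let $\mu\ge1$, $u\in C^\infty(U,\mathbb R^m)$, $f\in C_c^\infty(U,\mathbb R^{m'})$, and $\chi\in C_c^\infty(U)$. Suppose that $\|u\|_0\le\delta$, that $\chi=1$ on $\operatorname{supp}f$, and that*
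$$\|u\|_{k,\mu},\ \|f\|_{k,\mu},\ \|\chi\|_{k,\mu}\le A_k\quad\text{for all }k.$$
*Then for all $\tau,h\in(0,1]$ there is a smooth $w$, supported in $\operatorname{supp}\chi$, such that*
$$\|w\|_{k,\mu/h}\le B_k\,\tau h\ \ \text{for all }k,\qquad
\|F(u+w)-F(u)-\mu^2\tau^2f\|_0\le B_0\,\mu^2h^N.$$

*Proof.* We choose the waves as in 1.4 and use the variable $y=\mu x$. In this variable $G=\mu^{-2}F$ has the form (1), with coefficients $a,\ b,\ \mu^{-1}c,\ \mu^{-2}d$ evaluated at $(y/\mu,u)$.

A function of $y$ is called *controlled* if each of its derivatives has a bound which depends only on $F$, the good chart, $N$, and $(A_k)$. In particular the bounds must not depend on $\mu,\tau,h$. The functions $u,f,\chi$ are controlled. So are $v_j,\omega_j,\ell_j,Q_j$, which from now on are evaluated at $z=(y/\mu,u(y))$.

*The ansatz.* We look for $w$ in the form
$$w(y)=\tau h\,W\big(y,\ \xi_1\!\cdot y/h,\dots,\xi_J\!\cdot y/h\big),\qquad W(y,\theta)=\sum_{s=0}^Nh^sW_s(y,\theta).$$
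The $W_s$ will be trigonometric polynomials in $\theta\in(\mathbb R/2\pi\mathbb Z)^J$, independent of $h$. The degree of $e^{ik\cdot\theta}$ is $\sum|k_j|$, and $\langle\ \rangle$ denotes the mean over $\theta$. Put
$$D_i^0=\sum_j(\xi_j)_i\,\partial_{\theta_j},\qquad D_i=D_i^0+h\,\partial_{y_i}.$$
Then $\partial w=\tau DW$ and $\partial^2w=(\tau/h)D^2W$. Separating the linearization of $G$ at $u$ from the remainder gives
$$G(u+w)-G(u)=\frac{\tau}{h}\,(L_0+hL_1+h^2L_2)W+\tau^2\mathcal N(W).\tag{6}$$
The linear operator $L_s$ has controlled coefficients independent of $\theta$, and it contains at most $s$ derivatives in $y$. Moreover
$$L_0(e^{ik\cdot\theta}v)=-e^{ik\cdot\theta}\,\sigma_z\Big(\sum_jk_j\xi_j\Big)v.\tag{7}$$
By Taylor's formula in $u$ the remainder has the form
$$\mathcal N(W)=\hat a(W,D^2W)+\hat b(DW,DW)+h\,\hat c(W,DW)+h^2\hat d(W,W).$$
The bilinear maps $\hat a,\dots,\hat d$ are smooth functions of $(y,\tau hW)$. Their derivatives have controlled bounds as long as the second argument stays bounded. At $h=0$ we have $\hat a=\partial_ua(z)$ and $\hat b=b(z)$.

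Let $\mathcal N_s$ be the coefficient of $h^s$ in the Taylor expansion of $\mathcal N(W)$, with $y,\theta,\tau$ fixed. Each derivative in $y$, and each factor $W$ beyond the second, comes with a factor $h$. So $\mathcal N_s$ is a finite sum of multilinear terms with controlled coefficients independent of $\theta$. Each term has $\nu\ge2$ factors $\partial_y^{\alpha_i}\partial_\theta^{\beta_i}W_{s_i}$, where
$$(\nu-2)+\sum_{i=1}^\nu\big(s_i+|\alpha_i|\big)\le s.\tag{8}$$
Let $\mathcal B$ be the symmetric bilinear operator with
$$\mathcal B(X,X)=(\partial_ua^{ij}(z)\cdot X)\,D_i^0D_j^0X+b^{ij}(z)(D_i^0X,D_j^0X).$$
Then $\mathcal N_0=\mathcal B(W_0,W_0)$. For $s\ge1$ we have $\mathcal N_s=2\mathcal B(W_0,W_s)+\mathcal N_s'$, where $\mathcal N'_s$ involves only $W_0,\dots,W_{s-1}$. For functions $\alpha_j,\beta_j$ of $y$, terms with different angles have mean zero, so (2) gives
$$\Big\langle\mathcal B\Big(\sum_j\alpha_jv_j\cos\theta_j,\ \sum_j\beta_jv_j\cos\theta_j\Big)\Big\rangle=\frac12\sum_j\alpha_j\beta_jQ_j.\tag{9}$$

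*The equations.* Put $f_0=f$ and $f_s=0$ for $s\geq 1$, and let all terms with negative index be zero. For $0\le s\le N$ we shall solve
$$L_0W_s=-L_1W_{s-1}-L_2W_{s-2}-\tau(\mathcal N_{s-1}-f_{s-1}),\tag{10}$$
$$\langle\mathcal N_s\rangle=f_s.\tag{11}$$

The amplitudes vanish at the edge of the support, so we keep track of powers of $\chi$. For an integer $e\ge0$ let $\mathcal C^e$ consist of the products of $\chi^e$ with a trigonometric polynomial with controlled coefficients. Then $\mathcal C^{e+1}\subset\mathcal C^e$, and a derivative in $y$ maps $\mathcal C^{e+1}$ to $\mathcal C^e$. Put $P=N+1$. We claim that (10) and (11) can be solved with
$$\langle W_s\rangle=0,\qquad \deg W_s\le s+1,\qquad W_s\in\mathcal C^{P-s}.\tag{12}$$

Choose a constant $\Lambda$, depending only on $A_0$ and the chart, such that $\Lambda\omega_j+\ell_j(f)\ge1$ for all $j$. Put
$$\gamma_j=\sqrt{2(\Lambda\omega_j+\ell_j(f))},\qquad W_0=\chi^P\sum_j\gamma_jv_j\cos\theta_j.$$
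Both $\gamma_j$ and $1/\gamma_j$ are controlled. By (7), $L_0W_0=0$. By (9) and (3), $\langle\mathcal N_0\rangle=\chi^{2P}f=f$. This settles the case $s=0$.

Let $1\le s\le N$, and suppose that $W_0,\dots,W_{s-1}$ have been found. From (8) and (12) we get
$$\deg\mathcal N_{s-1}\le s+1,\qquad \mathcal N_{s-1}\in\mathcal C^{2P-s+1},\qquad \mathcal N_s'\in\mathcal C^{2P-s}.$$
Also $f=\chi^{2P}f\in\mathcal C^{2P}$. So the right hand side of (10) lies in $\mathcal C^{P-s}$ and has degree at most $s+1\le N+1$. Its mean is zero, by (11) for $s-1$ and because $L_1,L_2$ preserve mean zero.

By (7) and 1.4 we can apply $-\sigma_z(\sum k_j\xi_j)^\dagger$ to each of its Fourier coefficients. This gives a real solution $X$ of (10) which satisfies (12). We then have
$$\big\langle2\mathcal B(W_0,X)+\mathcal N'_s\big\rangle=\chi^{2P-s}\,Y$$
with $Y$ controlled. Put
$$W_s=X-\chi^{P-s}\sum_j\frac{\ell_j(Y)}{\gamma_j}\,v_j\cos\theta_j.$$
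The added term lies in the kernel of $L_0$, so (10) still holds, and so does (12). By (9) and (3) the added term contributes $-\chi^{2P-s}Y$ to $\langle\mathcal N_s\rangle$. Hence (11) holds, and the claim is proved.

*The estimates.* Since $P-s\ge1$, the function $w$ is supported in $\operatorname{supp}\chi$. Its derivatives of order $k$ in $y$ are bounded by $B_k\tau h^{1-k}$, which is the first estimate.

For fixed $y,\theta,\tau$ consider
$$h\mapsto (L_0+hL_1+h^2L_2)W+\tau h\,(\mathcal N(W)-f).$$
This function is smooth on $[0,1]$, and its derivative of order $N+1$ has a controlled bound. By (10) its Taylor coefficients at $0$ vanish through order $N$. So it is $O(h^{N+1})$, and (6) gives $G(u+w)-G(u)-\tau^2f=O(\tau h^N)$. Multiplication by $\mu^2$ gives the second estimate. $\square$

The constants in 2.1 depend on derivatives of $u$ of all orders. Smoothing before each correction makes them uniform.

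**2.2. Lemma.** *Let $U$ be a good chart of radius $\delta$, and suppose that $F(0)$ has compact support in $U$. For $w\in C_c^\infty(U,\mathbb R^m)$ put $S(w)=\operatorname{supp}w\cup\operatorname{supp}F(0)$. For each integer $K\ge100$ there is $\varepsilon(K)\in(0,1)$ with the following property. If $0<\varepsilon\le\varepsilon(K)$ and*
$$\|w\|_0\le\delta/2,\quad \|F(w)\|_0\le\varepsilon,\quad \|w\|_K\le\varepsilon^{-1},\quad \operatorname{dist}(S(w),\partial U)>3\varepsilon^{5/K},$$
*then there is $w'\in C_c^\infty(U,\mathbb R^m)$ with*
$$\|F(w')\|_0\le\varepsilon^7,\qquad \|w'\|_{K+1}\le\varepsilon^{-7},\qquad \|w'-w\|_k\le\varepsilon^{1/8}\ \text{ for }k\le K/50.$$
*Moreover $S(w')$ lies within distance $3\varepsilon^{5/K}$ of $S(w)$.*

*Proof.* Constants may depend on $K$, but not on $w$ or $\varepsilon$, and $\varepsilon(K)$ is taken small enough to absorb them. Put
$$\mu=\varepsilon^{-5/K},\qquad h=\varepsilon^{1/K},\qquad\tau=\varepsilon^{1/4},\qquad N=8K.$$
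Let $\bar w$ be the smoothing of $w$ from 1.5. By (5),
$$\|\bar w\|_{k,\mu}\le C_k\ \text{ for all }k,\qquad \|\bar w-w\|_k\le C\varepsilon^{4-5k/K}\ \text{ for }k\le K.\tag{13}$$
In particular $\|\bar w\|_0\le\delta$. From (1) we get
$$\|F(\bar w)-F(w)\|_0\le C\big(1+\|w\|_2+\|\bar w\|_2\big)^2\|\bar w-w\|_2\le C\varepsilon^{2-10/K}\le\varepsilon.$$
Thus $\|F(\bar w)\|_0\le2\varepsilon$. By (1) and (13) we also have $\|F(\bar w)\|_{k,\mu}\le C_k\mu^2$ for all $k$. Now (4) gives $\|F(\bar w)\|_{k,\mu}\le C_k\varepsilon^{1/2}\mu$. Therefore
$$f=-\mu^{-2}\tau^{-2}F(\bar w)\quad\text{satisfies}\quad\|f\|_{k,\mu}\le C_k\ \text{ for all }k.$$

The supports of $\bar w$ and $f$ lie within distance $1/\mu$ of $S(w)$. Choose $\chi$ equal to $1$ on that neighborhood, supported within distance $3/\mu$ of $S(w)$, and with $\|\chi\|_{k,\mu}\le C_k$. A smoothed characteristic function will do.

Apply 2.1 with $u=\bar w$, call the resulting function $\tilde w$, and put $w'=\bar w+\tilde w$. Since $\mu/h=\varepsilon^{-6/K}$, we obtain
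$$\|F(w')\|_0\le C\varepsilon^{8-10/K}\le\varepsilon^7,\qquad \|w'\|_{K+1}\le C\varepsilon^{-6-6/K}\le\varepsilon^{-7}.$$
For $k\le K/50$ we have $\|\tilde w\|_k\le C\varepsilon^{1/4-6/50}=C\varepsilon^{13/100}$. Together with (13) this gives $\|w'-w\|_k\le\varepsilon^{1/8}$. The assertion on supports follows from the choice of $\chi$. $\square$

**2.3. Proposition.** *Let $U$ be a good chart of radius $\delta$, and let $u$ be a section of $E$ with $|u|<\delta$ on $\bar U$. For every $e\in C_c^\infty(U,\mathbb R^{m'})$ and every $\eta>0$ there is $w\in C_c^\infty(U,\mathbb R^m)$ with $\|w\|_0<\eta$ and*
$$F(u+w)=F(u)+e.$$

*Proof.* The operator $w\mapsto F(u+w)-F(u)-e$ is of curvature type. Its maps $\sigma$ and $Q$ at $(x,w)$ are those of $F$ at $(x,u(x)+w)$. So $U$ is a good chart for it, with some radius less than $\eta$. After renaming, we may assume that $F(0)$ has compact support in $U$, and we have to solve $F(w)=0$ with $\|w\|_0\le\delta/2$.

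Fix $\chi\in C_c^\infty(U)$ equal to $1$ on $\operatorname{supp}F(0)$, and let $2\kappa$ be the distance from its support to $\partial U$. Decrease the numbers $\varepsilon(K)$ of 2.2 so that
$$3\sum_{j\ge0}\varepsilon(K)^{5\cdot7^j/K}\le2^{-K}\kappa.\tag{14}$$

Apply 2.1 with $u=0$, $\mu=\tau=1$, $f=-F(0)$, and $N=100$. We get $w_0$, supported in $\operatorname{supp}\chi$, with
$$\|w_0\|_0\le Ch,\qquad\|w_0\|_{100}\le Ch^{-99},\qquad\|F(w_0)\|_0\le Ch^{100}.$$
Put $\varepsilon_0=h^{199/2}$, $\varepsilon_{i+1}=\varepsilon_i^7$, and $K_0=100$. For $h$ small enough we have
$$\varepsilon_0\le\varepsilon(K_0),\quad\|F(w_0)\|_0\le\varepsilon_0,\quad\|w_0\|_{K_0}\le\varepsilon_0^{-1},\quad \|w_0\|_0+\sum_i\varepsilon_i^{1/8}\le\delta/2.$$
Define $K_{i+1}=K_i+1$ if $\varepsilon_{i+1}\le\varepsilon(K_i+1)$, and $K_{i+1}=K_i$ otherwise. Then $\varepsilon_i\le\varepsilon(K_i)$ for all $i$, and $K_i\to\infty$.

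Let $w_{i+1}$ be obtained from $w_i$ by 2.2, with $K=K_i$ and $\varepsilon=\varepsilon_i$. The hypotheses of 2.2 persist:

- The bounds $\|F(w_{i+1})\|_0\le\varepsilon_{i+1}$ and $\|w_{i+1}\|_{K_{i+1}}\le\varepsilon_{i+1}^{-1}$ are part of its conclusion.
- The bound $\|w_{i+1}\|_0\le\delta/2$ follows from the choice of $h$.
- By (14), all steps with $K_i=K$ together enlarge the support by at most $2^{-K}\kappa$. So all sets $S(w_i)$ stay at distance at least $\kappa$ from $\partial U$.

For each fixed $k$ we have $\|w_{i+1}-w_i\|_k\le\varepsilon_i^{1/8}$ for all large $i$. Hence $w_i$ converges with all derivatives to some $w\in C_c^\infty(U,\mathbb R^m)$. It satisfies $F(w)=0$ and $\|w\|_0\le\delta/2$. $\square$

**2.4. Theorem.** *Let $F$ be of curvature type and flexible at every point of $M$. Let $\mathcal O\subset E$ be an open neighborhood of the zero section, and let $\Omega\subset M$ be an open neighborhood of $\operatorname{supp}F(0)$. Then there is a smooth section $u$ with image in $\mathcal O$ such that $F(u)=0$ on $M$ and $u=0$ outside $\Omega$.*

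*Proof.* Cover $\operatorname{supp}F(0)$ by good charts $U_1,U_2,\ldots\subset\Omega$ of radii $\delta_1,\delta_2,\dots$, which form a locally finite family in $M$. Choose $\psi_i\in C_c^\infty(U_i)$ with $\sum\psi_i=1$ on $\operatorname{supp}F(0)$. By local finiteness we may shrink $\mathcal O$ so that over each $\bar U_i$ it lies in $\{|u|<\delta_i\}$.

Put $u_0=0$. By 2.3 we find successively $u_i=u_{i-1}+w_i$, with $w_i$ compactly supported in $U_i$, such that
$$F(u_i)=F(u_{i-1})-\psi_iF(0).$$
We take $w_i$ so small that the image of $u_i$ is still in $\mathcal O$. The sequence $(u_i)$ is eventually constant on each compact set, and its limit has the required properties. $\square$

## 3. Some waves in the space of adapted metrics

**3.1. The curvature operators.** Fix an adapted metric $g_0$. Let $E$ be the bundle of $g_0$-symmetric endomorphisms of $TM$ which preserve $V$ and $H$. For a section $u$ of $E$ the tensor
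$$g_u=g_0(e^{2u}\,\cdot\,,\cdot)$$
is an adapted metric, with the same signatures on $V$ and $H$ as $g_0$. In the Riemannian case this is the exponential parametrization of a slice of the product decomposition in [Gil-Medrano, Michor, Neuwirther, 1992, section 4].

Let $\rho$ be one of the operators $r$ and $\operatorname{Ric}_V$. Let $T$ be a smooth fiber respecting map which assigns an element of $S^2V_x^*$ to each adapted inner product on $T_xM$. We consider
$$F(u)=\rho(g_u)-T(g_u).\tag{15}$$

Near a point $x_0$ choose a $g_0$-orthonormal coframe $\vartheta^1,\dots,\vartheta^n$, dual to a frame whose first $p$ vectors span $V$ and whose last $q$ vectors span $H$. Let $\varepsilon_1,\dots,\varepsilon_n$ be the signs of these vectors. Trivialize $E$ and $S^2V^*$ by this frame, and choose coordinates with $dx^i=\vartheta^i$ at $x_0$.

The coordinate formula for the curvature tensor shows that $F$ has the form (1). The term $T(g_u)$, and all terms in which a derivative falls on the coframe, contribute only to $c$ and $d$. So we may compute $\sigma$ and $Q$ over $x_0$ in the *constant model*, where $\vartheta^i=dx^i$ everywhere and $T=0$. This model is equivariant under constant orthogonal changes of frame in $V$ and in $H$. We use the covector
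$$\xi=dx^1+2\,dx^{p+1}.$$

**3.2. Lemma.** *For both choices of $\rho$, the map $\sigma_{(x_0,0)}(\xi)$ is onto.*

*Proof.* Identify $v\in E_{x_0}$, by means of $g_0$, with a pair of symmetric forms $A$ on $V$ and $B$ on $H$. The corresponding variation of the metric is $2(A\oplus B)$. Write $\xi=\xi_V+\xi_H$ and $|\xi|^2=g_0^{-1}(\xi,\xi)$. The second order terms of the linearized curvature tensor give
$$\sigma(\xi)v=-|\xi_H|^2A-(\operatorname{tr}B)\,\xi_V\otimes\xi_V$$
for $\rho=r$, and
$$\sigma(\xi)v=-|\xi|^2A+\xi_V\otimes A(\xi_V^\sharp,\cdot)+A(\xi_V^\sharp,\cdot)\otimes\xi_V-(\operatorname{tr}A+\operatorname{tr}B)\,\xi_V\otimes\xi_V$$
for $\rho=\operatorname{Ric}_V$. The numbers $|\xi_H|^2=4\varepsilon_{p+1}$ and $|\xi|^2=\varepsilon_1+4\varepsilon_{p+1}$ are nonzero.

Take $B=0$. The first map is then a nonzero multiple of $A$. For $2\le i,j\le p$, the components $(i,j)$, $(1,j)$, and $(1,1)$ of the second map are
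$$-|\xi|^2A_{ij},\qquad-|\xi_H|^2A_{1j},\qquad-|\xi_H|^2A_{11}-\sum_{i=2}^p\varepsilon_iA_{ii}.$$
This triangular system is invertible. $\square$

**3.3. Lemma.** *Let $q\ge2$, and put $\kappa=4\varepsilon_1\varepsilon_{p+1}$. Let $v$ be the diagonal endomorphism with entries $v_1,v_2,v_3$ at the places $1,\ p+1,\ p+2$, and zeros elsewhere. If $\kappa v_1+v_2+v_3=0$, then for both choices of $\rho$ the pair $(\xi,v)$ is a wave at $(x_0,0)$, and*
$$Q_{(x_0,0)}(\xi,v)=2v_2v_3\ dx^1\otimes dx^1.$$

*Proof.* In the constant model let $u$ be diagonal, with entries $\alpha,\beta,\gamma$ at these three places, which are functions of $t=x^1+2x^{p+1}$. Then $g_u$ is the product of a flat metric with
$$\varepsilon_1e^{2\alpha}(dx^1)^2+\varepsilon_{p+1}e^{2\beta}(dx^{p+1})^2+\varepsilon_{p+2}e^{2\gamma}(dx^{p+2})^2.$$
The three dimensional factor meets $V$ only in the direction $\partial_1$. Hence both $r(g_u)$ and $\operatorname{Ric}_V(g_u)$ equal $\operatorname{Ric}(\partial_1,\partial_1)\,dx^1\otimes dx^1$. The formula for the Ricci tensor of a diagonal metric gives
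$$\begin{aligned}\operatorname{Ric}(\partial_1,\partial_1)={}&-\big(\beta''+\gamma''+\beta'^2+\gamma'^2-\alpha'\beta'-\alpha'\gamma'\big)\\
&-\kappa e^{2\alpha-2\beta}\big(\alpha''+\alpha'^2-\alpha'\beta'+\alpha'\gamma'\big).\end{aligned}$$
We omit the factor $dx^1\otimes dx^1$. The second order terms show that
$$\sigma_{(x_0,u)}(\xi)v=-\big(\kappa e^{2\alpha-2\beta}v_1+v_2+v_3\big).$$
This vanishes at $u=0$, so $(\xi,v)$ is a wave by 3.2. Its derivative with respect to $u$ at $0$, in the direction $v$, is $-2\kappa v_1(v_1-v_2)$. Subtracting this from the quadratic terms, as required by (2), we get
$$Q=-v_2^2-v_3^2+v_1(v_2+v_3)+\kappa v_1(v_1-v_2-v_3).$$
With $v_2+v_3=-\kappa v_1$ this becomes $(v_2+v_3)^2-v_2^2-v_3^2=2v_2v_3$. $\square$

**Remark.** In terms of the part $B$ of $v$ which acts on $H$, the coefficient is $(\operatorname{tr}B)^2-\operatorname{tr}(B^2)$. Up to sign this is the indefinite form of [DeWitt, 1967]. We need only that it takes both signs for $q\ge2$.

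**3.4. Proposition.** *If $q\ge2$, the operator (15) is flexible at every point of $M$.*

*Proof.* In 3.3 the numbers $v_2,v_3$ are arbitrary. So every real multiple of $dx^1\otimes dx^1$ is the value of $Q$ on a wave. Every non-null covector $\zeta\in V_{x_0}^*$ is a multiple of the first element of an orthonormal coframe of $V_{x_0}$. By the equivariance in 3.1, every real multiple of $\zeta\otimes\zeta$ is therefore such a value, in one fixed chart. The non-null covectors form a nonempty open set, so their squares span $S^2V_{x_0}^*$. $\square$

## 4. Prescribing the curvature

We apply 2.4 to the operator (15). By 3.4 its hypothesis is satisfied, and $u\mapsto g_u$ is a continuous bundle map which sends $0$ to $g_0$. This proves the following theorem.

**4.1. Theorem.** *Let $TM=V\oplus H$ with $\operatorname{rank}V\ge1$ and $\operatorname{rank}H\ge2$, and let $g_0$ be an adapted pseudo Riemannian metric. Let $\rho$ be the partial Ricci curvature $r$ or the restricted Ricci tensor $\operatorname{Ric}_V$. Let $T$ be a section of $S^2V^*$, or more generally a fiber respecting map as in 3.1. Then every $C^0$-neighborhood of $g_0$ contains a smooth adapted metric $g$, of the same signature, with*
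$$\rho(g)=T(g).$$
*One may require that $g=g_0$ outside any given open neighborhood of the support of $\rho(g_0)-T(g_0)$.*

In the Riemannian case the solution can be taken complete. Indeed, a suitable conformal multiple of an adapted metric is complete and adapted, and $g\ge\frac12g_0$ holds in a $C^0$-neighborhood of $g_0$.

**4.2. Theorem.** *Let $\dim M\ge3$, and let $TM=V\oplus H$ be any splitting into distributions of positive rank. Then every smooth function $f$ on $M$ is the mixed scalar curvature of a complete adapted Riemannian metric.*

*More precisely, every $C^0$-neighborhood of an adapted pseudo Riemannian metric $g_0$ contains a smooth adapted metric $g$ with $S_{\rm mix}(g)=f$. It can be chosen equal to $g_0$ outside any given open neighborhood of the support of $f-S_{\rm mix}(g_0)$.*

*Proof.* Exchanging $V$ and $H$ if necessary, we may assume that $q\ge2$. Apply 4.1 with $\rho=r$ and
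$$T(g)=r(g_0)+\frac1p\big(f-\operatorname{tr}_{g_V}r(g_0)\big)\,g_V.$$
The trace of $T(g)$ with respect to $g_V$ is $f$. The tensor $T(g_0)-r(g_0)$ has the same support as $f-S_{\rm mix}(g_0)$. $\square$

In particular every foliation with positive dimension and codimension, on a manifold of dimension at least three, has metrics whose mixed scalar curvature is any given constant. This holds for any choice of normal distribution.

**4.3. Corollary.** *Let $q\ge2$, let $T$ be a section of $S^2V^*$, and let $f\in C^\infty(M)$. Then each of the following equations has a complete adapted Riemannian solution:*
$$r(g)=T+f\,g_V;\qquad\qquad r(g)-\tfrac12S_{\rm mix}(g)\,g_V=T,\ \text{ if }p\ne2.$$

*Proof.* The first equation is a case of 4.1. Taking traces shows that the second is equivalent to $r(g)=T+\frac1{2-p}(\operatorname{tr}_{g_V}T)\,g_V$, which is again a case of 4.1. $\square$

These include the two equations of problem $(P_1)$ in [Rovenski, 2010], imposed on one of the two distributions.

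**4.4. Corollary.** *Let $\dim M=n\ge3$.*

1. *For every distribution $V$ of codimension at least two and every $\lambda\in\mathbb R$, the Riemannian metrics with $\operatorname{Ric}=\lambda g$ on $V\times V$ are $C^0$-dense in the space of all Riemannian metrics.*
2. *For every nowhere vanishing vector field $X$ and every $f\in C^\infty(M)$, there is a complete Riemannian metric with $\operatorname{Ric}(X,X)=f$.*
3. *If $M$ carries a field of $2$-planes, then for every $\lambda$ there is a complete Riemannian metric for which $\operatorname{Ric}-\lambda g$ has rank at most $4$ at every point.*

*Proof.* For (1), given $g_0$, take for $H$ the $g_0$-orthogonal complement of $V$ and apply 4.1 with $T(g)=\lambda g_V$. For (2) take $V=\mathbb RX$. For (3) let $V$ be a complement of the plane field and use (1). A symmetric form which vanishes on a subspace of codimension two has rank at most four. $\square$

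**4.5. Proposition.** *In the setting of 4.1, every smooth family $(g_s)_{s\in S^k}$ of adapted Riemannian solutions of $\rho(g)=T(g)$ extends to a smooth family of such solutions over the closed unit ball of $\mathbb R^{k+1}$.*

*Proof.* The adapted Riemannian metrics form a convex set. So there is a smooth family $(g_{0,s})_{s\in\mathbb R^{k+1}}$ of them with $g_{0,s}=g_{s/|s|}$ for $|s|\ge\frac12$. Formula (15), applied for each $s$, defines an operator of curvature type on $M\times\mathbb R^{k+1}$, which contains no derivatives in $s$. The waves of section 3 show that it is flexible everywhere. Apply 2.4 with $\Omega=M\times\{|s|<1\}$. $\square$

**4.6. Remarks.** The dimension in 4.2 cannot be lowered. On the two dimensional torus $S_{\rm mix}$ is the Gauss curvature, which cannot be positive everywhere.

The $C^0$-topology cannot be replaced by the $C^1$-topology. If $u_i\to0$ in $C^1$, then (1) and one integration by parts show that $F(u_i)\to F(0)$ as distributions. So a $C^1$-limit of solutions is itself a solution, provided it is smooth.

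Theorem 4.1 fails for $\operatorname{Ric}_V$ when $V=TM$, since a torus has no metric of positive Ricci curvature. The case $q=1$, $p\ge2$ of the tensor equations is not decided here. We also do not prescribe the partial Ricci curvatures of $V$ and $H$ simultaneously; they are subject at least to the condition that their traces agree. Finally, our deformations need not keep the leaves of a foliation minimal or totally geodesic, so the restricted conformal problem of [Rovenski, Zelenko, 2014] is a separate question.
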